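\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{SCT}[lemma]{Sandwich Classification Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\+}{\mathbin{\dot{+}}}
\newcommand{\minus}{\mathbin{\dot{-}}}
\newcommand{\hp}{{\,\leftharpoonup\,}}
\newcommand{\h}{\mathfrak{H}}
\newcommand{\K}{\mathfrak{L}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\EU}{\operatorname{EU}}
\newcommand{\NU}{\operatorname{NU}}
\newcommand{\CU}{\operatorname{CU}}

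\title[Sandwich classification for Petrov's odd unitary groups]{A short proof of the
sandwich classification for Petrov's odd unitary groups over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20G35, 20H25}
\keywords{odd unitary groups, E-normal subgroups, sandwich classification}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Preusser's classification of the E-normal subgroups
of an odd unitary group of Witt index $\geq 3$ over a commutative ring. By comparing two
Eichler-Siegel-Dickson transvections we show that an E-normal subgroup acts by scalars on the
odd form parameter modulo its level. Further we give a direct proof of the commutator formula
that is needed for the converse.
\end{abstract}

\maketitle

\section{Introduction}
The description of the normal subgroups of classical groups over fields goes back to C. Jordan
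and L. E. Dickson. Over rings one studies instead the \emph{E-normal} subgroups, those
normalized by the elementary subgroup. In 1964, H. Bass \cite{bass} showed under a stable rank
condition that each E-normal subgroup of $\GL_n(R)$ lies between the elementary subgroup and the
full congruence subgroup of a unique ideal. In 1972 and 1973, J. S. Wilson \cite{wilson} and
I. Z. Golubchik \cite{golubchik} obtained this for all commutative rings and $n\geq 3$.

For unitary groups, ideals have to be replaced by the form ideals that A. Bak \cite{bak}
introduced in 1969. In 2005, V. A. Petrov \cite{petrov} extended Bak's setting to odd unitary
groups and proved that their elementary subgroups are normal in the situation considered here.
Bak and R. Preusser \cite{bak-preusser} classified the E-normal subgroups for a large subclass
of these groups. For commutative rings Preusser \cite{preusser-even,preusser-odd} then found
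proofs without localization, by the method now called reverse decomposition of unipotents
\cite{vavilov}.

In 2018, Preusser \cite{preusser} settled the case of an arbitrary odd quadratic space of Witt
index $\geq 3$ over a commutative ring. Such a space is the orthogonal sum of three hyperbolic
planes and a space $\V_0$, on which no assumption is made. His theorem says that for a subgroup
$H$ of the odd unitary group $\U_6(\V_0)$
\begin{equation}\label{main}
H\text{ is E-normal}~\Leftrightarrow~\exists!\text{ odd form ideal }\I_0:~
\EU_6(\V_0,\I_0)\subseteq H\subseteq\CU_6(\V_0,\I_0).
\end{equation}
The proof writes eight families of transvections as products of conjugates of a given element
and its inverse. It combines this with matrix descriptions of the congruence subgroups, and it
uses Petrov's standard commutator formula in both directions. Later work treats other ranges of
generality. E. Voronetsky \cite{voronetsky} studied subgroups of the ambient general linear
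group, for nondegenerate forms with at least four hyperbolic summands, and L. Danilevich
\cite{danilevich} treated semiregular odd orthogonal groups of Witt index $\geq 2$.

In this paper we give a simpler proof of \eqref{main}. We let the unitary group act on the odd
form parameter $\K$ itself. The level of $H$ defines a normal subgroup $\M$ of $\K$, and we
prove that
\begin{center}
\emph{every element of $H$ acts on $\K/\M$ as a scalar.}
\end{center}
The inclusion $H\subseteq\CU_6(\V_0,\I_0)$ follows at once. The proof compares a single pair of
transvections that are congruent modulo $H$. Reading off two coordinates yields the relations
$\sigma_{ij}^2\equiv 0$ and $\sigma_{kj}\sigma_{ii}\equiv\sigma_{ki}\sigma_{ij}$ for
$\sigma\in H$, and these force $\sigma_{kj}\equiv 0$. The same pair then takes care of the
quadratic form. One identity, formula \eqref{F}, replaces the list of Steinberg relations and
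the matrix descriptions of the congruence subgroups. The standard commutator formula is needed
only for the implication ``$\Leftarrow$''. It is quoted in \cite{preusser}; we prove it in
Subsection \ref{secscf}, so that no result from the literature is used. We do not recover the
explicit bounds on numbers of conjugates that are also obtained in \cite{preusser}.

Several ingredients are borrowed. Our pair of transvections occurs in
\cite[Section 5]{preusser}, where it is used to extract extra short root transvections after
the short ones have been found by other means. Vectors of the form $e_ja_i-e_ia_j$, and the
device of writing a transvection as a commutator with the help of an unused index, go back to
A. A. Suslin \cite{suslin} and V. I. Kopeiko \cite{kopeiko}; they underlie the decomposition of
unipotents of A. Stepanov and N. Vavilov \cite{stepanov-vavilov}. The computation of levels,
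extraction inside a parabolic subgroup and the use of perfectness in Theorem \ref{scf} are
standard.

Section 2 fixes notation. Section 3 introduces odd unitary groups and their transvections. In
Section 4 we define the groups occurring in \eqref{main}, compute levels and prove the
commutator formula. Section 5 contains the main argument and the proof of \eqref{main}.

\section{Notation}
In a group we write ${}^hg:=hgh^{-1}$ and $[g,h]:=ghg^{-1}h^{-1}$. Throughout, $R$ is a
commutative ring with a \emph{pseudoinvolution}, i.e.\ an additive map $x\mapsto\bar x$ such
that $\lambda:=\bar 1$ is invertible, $\overline{xy}=\lambda^{-1}\bar x\bar y$ and
$\bar{\bar x}=x$. Then $x^*:=\lambda^{-1}\bar x$ defines a ring automorphism with $x^{**}=x$
and $\lambda^*=\lambda^{-1}$. The indices $i,j,k,l,m$ run through $\{\pm1,\pm2,\pm3\}$. A triple
$(i,j,k)$ is \emph{admissible} if $|i|,|j|,|k|$ are distinct.

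\section{Petrov's odd unitary groups}
\subsection{Odd unitary groups}
Let $V$ be a right $R$-module and $B:V\times V\to R$ a biadditive map such that
$B(vx,wy)=x^*B(v,w)y$ and $B(v,w)=-\overline{B(w,v)}$. The \emph{Heisenberg group} is
$\h=V\times R$ with
\[(v,x)\+(w,y)=(v+w,x+y+B(v,w)).\]
Its commutators are the central elements
\begin{equation}\label{comm}
[(v,x),(w,y)]=\big(0,B(v,w)+\overline{B(v,w)}\big).
\end{equation}
Each $a\in R$ defines an endomorphism $(v,x)\hp a:=(va,a^*xa)$ of $\h$. Each isometry $\sigma$
of $B$ defines an automorphism $\sigma(v,x):=(\sigma v,x)$, which commutes with $\hp$.

\begin{definition}
An \emph{odd form parameter} is a $\hp$-stable subgroup $\K$ of $\h$ with
\[\{(0,a+\bar a)\mid a\in R\}\subseteq\K\subseteq\{(v,x)\mid x-\bar x=B(v,v)\}.\]
We call $\V=(V,B,\K)$ an \emph{odd quadratic space}. Its \emph{odd unitary group} $\U(\V)$
consists of the isometries $\sigma\in\GL(V)$ with $\sigma\xi\minus\xi\in\K$ for all $\xi\in\h$.
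\end{definition}

The group $\U(\V)$ preserves $\K$, and hence the submodule $V^{ev}$ of first components of
elements of $\K$. A vector $u$ is \emph{isotropic} if $(u,0)\in\K$. In that case $B(u,u)=0$, so
$a\mapsto(ua,0)$ is additive. A linear combination of pairwise orthogonal isotropic vectors is
isotropic. For $u\in V$ and $\N\subseteq\h$ we set $\N^u:=\{(v,x)\in\N\mid B(u,v)=0\}$.

\subsection{Eichler-Siegel-Dickson transvections}
For isotropic $u$ and $\eta=(v,x)\in\K^u$ define
\[T_u(\eta)w:=w+u\lambda^{-1}\big(B(v,w)+xB(u,w)\big)+vB(u,w).\]
This map fixes every vector orthogonal to $u$ and $v$. We abbreviate $T_u(v,0)$ to $T_u(v)$.
Parts (i)--(iii) below are the usual properties of these maps, cf.\ \cite[Section 4]{petrov}.

\begin{lemma}\label{esd}
Let $u$ be isotropic and $\eta=(v,x)\in\K^u$.
\begin{enumerate}[(i)]
\item $T_u$ is a homomorphism $\K^u\to\U(\V)$.
\item ${}^\sigma T_u(\eta)=T_{\sigma u}(\sigma\eta)$ for $\sigma\in\U(\V)$. Hence
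$[\sigma,T_u(\eta)]=T_u(\sigma\eta\minus\eta)$ if $\sigma u=u$.
\item For $a\in R$ we have $T_{ua}(\eta)=T_u(\eta\hp a^*)$ and
$T_u(ua)=T_u(0,\lambda a+\overline{\lambda a})$. If $v$ is isotropic, then
$T_u(va)=T_v(u\lambda^{-1}a^*)$.
\item Let $\xi=(w,y)\in\h$, $a=B(u,w)$, $b=B(v,w)$ and $c=\lambda^{-1}(b+xa)$. Then
\begin{equation}\label{F}
T_u(\eta)\xi\minus\xi=(uc,0)\minus\eta\hp(-a)\minus(0,a^*b+\overline{a^*b}).
\end{equation}
For $x=b=0$ the right-hand side is just $(va,0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The left-hand side of \eqref{F} is $(uc+va,-c^*a-a^*b)$. This equals the right-hand side
because $c^*=\bar b+\bar xa^*$ and $\minus\,\eta\hp(-a)=(va,-a^*\bar xa)$. In particular it lies
in $\K$. Further $T_u(\eta)$ changes $B(w,w')$ by $a^*(B(v,v)-x+\bar x)B(u,w')=0$. The remaining
identities follow by substitution into the definition.
\end{proof}

\section{The hyperbolic case}
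\subsection{Odd hyperbolic unitary groups and odd form ideals}
From now on $V$ contains isotropic vectors $e_i$ with $B(e_i,e_{-i})=1$ for $i>0$ and
$B(e_i,e_j)=0$ for $j\neq-i$. Let $V_0$ be their orthogonal complement and
$\K_0:=\K\cap(V_0\times R)$. These form an odd quadratic space $\V_0$, and one writes
$\U_6(\V_0):=\U(\V)$.

Let $f_i$ be the unit multiple of $e_{-i}$ with $B(f_i,e_i)=1$. The \emph{coordinates} of
$w\in V$ and of $\xi=(w,x)\in\h$ are $w_i=\xi_i:=B(f_i,w)$. Note that
$\lambda^{-1}B(w,f_i)=-w_i^*$. For $\sigma\in\U_6(\V_0)$ set $\sigma_{ij}:=(\sigma e_j)_i$.
Every $\xi\in\K$ decomposes as
\begin{equation}\label{D}
\xi=(e_1\xi_1,0)\+\dots\+(e_{-1}\xi_{-1},0)\+\xi_0\quad\text{with }\xi_0\in\K_0.
\end{equation}

\begin{definition}
An \emph{odd form ideal} $\I_0=(I,\M_0)$ consists of an ideal $I=I^*$ of $R$ and a $\hp$-stable
subgroup $\M_0$ of $\K_0$ such that
\begin{enumerate}[(a)]
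\item $\xi\hp a\in\M_0$ and $(0,a+\bar a)\in\M_0$ for all $\xi\in\K_0$ and $a\in I$,
\item $x\in I$ and $B(v,w)\in I$ for all $(v,x)\in\M_0$ and $(w,y)\in\K_0$.
\end{enumerate}
We denote by $\M$ the subgroup of $\K$ generated by $\M_0$ and all $(e_ia,0)$ with $a\in I$.
\end{definition}

Checking on generators, one sees that $\M$ is $\hp$-stable and that (a) and (b) hold with
$\M,\K$ in place of $\M_0,\K_0$. By \eqref{comm} it follows that $\M$ is normal in $\K$, and
that $\xi\in\K$ lies in $\M$ iff all $\xi_i\in I$ and $\xi_0\in\M_0$. Congruences between
elements of $\K$ are always modulo $\M$.

\subsection{Elementary subgroups and congruence subgroups}
\begin{definition}
The \emph{elementary transvections} are the $T_{e_i}(e_ja)$ with $j\neq\pm i$, $a\in R$ and the
$T_{e_i}(\eta)$ with $\eta\in\K_0$. They generate the \emph{elementary subgroup}
$E=\EU_6(\V_0)$. We denote the stabilizer of $e_i$ in $E$ by $E_i$. The group
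$\EU_6(\V_0,\I_0)$ is the normal closure in $E$ of the elementary transvections with $a\in I$,
resp.\ $\eta\in\M_0$. The \emph{principal congruence subgroup} is
\[\U_6(\V_0,\I_0):=\{\sigma\in\U_6(\V_0)\mid\sigma\xi\equiv\xi\text{ for all }\xi\in\K\}.\]
Its normalizer in $\U_6(\V_0)$ is $\NU_6(\V_0,\I_0)$, and the \emph{full congruence subgroup} is
\[\CU_6(\V_0,\I_0):=\{\sigma\in\NU_6(\V_0,\I_0)\mid[\sigma,E]\subseteq\U_6(\V_0,\I_0)\}.\]
\end{definition}

\begin{remark}
These are the groups of \cite{preusser}. There the elementary transvections are parametrized
differently, but only up to units. Further the principal congruence subgroup is defined there by
$(\sigma v,0)\minus(v,0)\in\M$ for all $v\in V^{ev}$. This is our condition, since the elements
$(0,x)$ are central in $\h$.
\end{remark}

The group $\U_6(\V_0,\I_0)$ is the kernel of the action of the stabilizer of $\M$ on $\K/\M$.
Hence this stabilizer is contained in $\NU_6(\V_0,\I_0)$.

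\begin{lemma}\label{basic}
Let $\I_0$ be an odd form ideal.
\begin{enumerate}[(i)]
\item If $u=e_i$ or $u=f_i$, then $T_u(\K^u)\subseteq E$ and
$T_u(\M^u)\subseteq\EU_6(\V_0,\I_0)$.
\item $E$ stabilizes $\M$, and $\EU_6(\V_0,\I_0)\subseteq\U_6(\V_0,\I_0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from \eqref{D} and Lemma \ref{esd}(i),(iii). For (ii) consider \eqref{F} with
$\xi\in\K$. If $\xi\in\M$, then $a,b,c\in I$, and if $\eta\in\M$, then $b,c\in I$. In both cases
the right-hand side lies in $\M$. The first case shows that $E$ stabilizes $\M$ and hence
normalizes $\U_6(\V_0,\I_0)$. The second case then gives the inclusion.
\end{proof}

\begin{lemma}\label{gen}
Let $j\neq\pm i$. The elements $(ge_ja,0)$ with $a\in R$ and $g\in E_i$ generate $\K^{e_i}$.
Those with $a\in R$ and $g\in E$ generate $\K$.
\end{lemma}
\begin{proof}
The first family generates a subgroup $\N$ of $\K^{e_i}$ that is stable under $E_i$ and $\hp$.
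Suppose that $(e_l,0)\in\N$ with $l\neq\pm i$, and let $m\neq\pm l,-i$. Applying \eqref{F} to
$T_{f_l}(e_m)\in E_i$ and $\xi=(e_l,0)$, we get $(e_m,0)\in\N$. Starting from $l=j$, we reach
every $m\neq-i$ in two steps. Now apply \eqref{F} to $T_{f_j}(\eta)$ with $\eta\in\K_0$ and
$\xi=(e_j,0)$. This gives $\eta\in\N$. Thus $\N=\K^{e_i}$ by \eqref{D}. Finally, $\K^{e_i}$ and
$\K^{e_{-i}}$ generate $\K$.
\end{proof}

\subsection{Levels}
\begin{definition}
The \emph{level} of an E-normal subgroup $H$ of $\U_6(\V_0)$ is the pair $\I_0=(I,\M_0)$ where
\[I:=\{a\mid T_{e_i}(e_ja)\in H\text{ for some }i\neq\pm j\},\qquad
\M_0:=\{\eta\in\K_0\mid T_{e_i}(\eta)\in H\text{ for some }i\}.\]
\end{definition}

\begin{lemma}\label{level}
The level $\I_0$ of $H$ is an odd form ideal, and $\EU_6(\V_0,\I_0)\subseteq H$. If
$\xi\in\K^{e_i}$ and $T_{e_i}(\xi)\in H$, then $\xi_j\in I$ for all $j\neq i$. If in addition
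$\xi_i\in I$, then $\xi\in\M$.
\end{lemma}
\begin{proof}
The set $\N_i:=\{\xi\in\K^{e_i}\mid T_{e_i}(\xi)\in H\}$ is a normal, $E_i$-stable subgroup of
$\K^{e_i}$. Let $(i,j,k)$ be admissible and set $I_{ij}:=\{a\mid(e_ja,0)\in\N_i\}$. Applying
\eqref{F} to $T_{f_j}(e_kr)\in E_i$ and $(e_ja,0)$ gives $I_{ij}R\subseteq I_{ik}$. Hence
$I_{ij}$ is an ideal $I_i$ that does not depend on $j$. Lemma \ref{esd}(iii) gives $I_j=I_i^*$,
and likewise $I_k=I_j^*$ and $I_i=I_k^*$. So all $I_i$ are equal to $I=I^*$.

Let $\xi\in\N_i$. Then $\xi':=T_{f_j}(e_k)\xi\minus\xi$ lies in $\N_i$, and its first component
lies in $e_k\xi_j+f_jR$. Hence $T_{f_j}(f_k)\xi'\minus\xi'=(f_j\lambda^{-1}\xi_j,0)$ lies in
$\N_i$, so $\xi_j\in I$. Moreover $\xi_{-i}=0$.

Let $\eta=(v,x)\in\K_0$ and $a\in R$, and choose $w\in e_{-j}R$ with $B(e_j,w)=a$. By \eqref{F},
\[[T_{e_j}(\eta),T_{e_i}(w)]=T_{e_i}\big((e_j\lambda^{-1}xa,0)\minus\eta\hp(-a)\big).\]
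If $\eta\in\N_j$ or $a\in I$, then this commutator lies in $H$. The previous paragraph then gives
$xa\in I$, and hence $\eta\hp(-a)\in\N_i$. It follows that $\N_i\cap\K_0$ does not depend on $i$,
so it equals $\M_0$. It follows also that $\M_0$ is $\hp$-stable, contains $\eta\hp a$ for
$a\in I$, and has its second components in $I$. If $\eta\in\M_0$ and $\zeta=(z,y)\in\K_0$, then
$T_{e_j}(\zeta)\eta\minus\eta=(e_j\lambda^{-1}B(z,v),0)\in\N_i$, so $B(z,v)\in I$. If $a\in I$,
then $(0,a+\bar a)=[(f_j,0),(e_ja,0)]\in\N_i$. Thus $\I_0$ is an odd form ideal and
$\EU_6(\V_0,\I_0)\subseteq H$.

Finally let $\xi\in\N_i$ with $\xi_i\in I$. By Lemma \ref{basic}(i), all summands of \eqref{D}
other than $\xi_0$ lie in $\N_i$. So $\xi_0\in\M_0$ and $\xi\in\M$.
\end{proof}

\subsection{The standard commutator formula}\label{secscf}
The results of this subsection go back to Petrov \cite{petrov}; see \cite[Section 4]{preusser}
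for the version with the present definitions. They are not used in the proof of Theorem
\ref{scalar}.

Call an isotropic vector $v$ \emph{good} if $T_v(\M^v)\subseteq\EU_6(\V_0,\I_0)$ for every odd
form ideal $\I_0$. Taking $\I_0=(R,\K_0)$, we get $T_v(\K^v)\subseteq E$ for good $v$. By Lemma
\ref{basic}, the vectors $ge_i$ and $gf_i$ with $g\in E$ are good.

\begin{lemma}\label{good}
Let $v$ be isotropic. Suppose that the elements $B(u,u')$, where $u,u'$ are good and orthogonal
to $v$, generate the unit ideal. Then $v$ is good. In particular this holds if $v$ is orthogonal
to $ge_k$ and $ge_{-k}$ for some $g\in E$ and some $k$.
\end{lemma}
\begin{proof}
Fix $\I_0$ and set $N:=\EU_6(\V_0,\I_0)$ and $\N:=\{\xi\in\K^v\mid T_v(\xi)\in N\}$. Let $u,u'$
be as in the statement and $s:=B(u,u')$. By Lemma \ref{esd}(iii), $T_v(ud)$ and $T_v(u'd)$ lie in
$E$ for all $d\in R$, and in $N$ if $d\in I$. So $[(u,0),(u'd,0)]=(0,sd+\overline{sd})\in\N$ for
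$d\in I$. By the hypothesis, $(0,d+\bar d)\in\N$ for all $d\in I$.

Let $\xi=(w,x)\in\M^v$. Then $\eta:=\xi\hp s\minus(u'B(u,w),0)$ lies in $\M^u\cap\M^v$. So
$T_u(\eta)$ lies in $N$ and fixes $v$. Its commutator with $T_v(u'r)$ lies in $N$ for any
$r\in R$, that is, $T_u(\eta)(u'r,0)\minus(u'r,0)\in\N$. In formula \eqref{F} for this element we
have $a=sr$ and $b,c\in I$, so its first and last terms lie in $\N$. Hence $\eta\hp(-sr)\in\N$,
and therefore $\xi\hp(-s^2r)\in\N$. The elements $s^2$ generate the unit ideal, $x\in I$, and
\[\xi\hp(r+t)=\xi\hp r\+\xi\hp t\+(0,t^*xr+\overline{t^*xr}).\]
Thus $\xi=\xi\hp1\in\N$.
\end{proof}

\begin{proposition}\label{normal}
An isotropic vector $v$ with $B(v,v')=1$ for some $v'\in V^{ev}$ is good. Consequently $E$ is
normal in $\U_6(\V_0)$.
\end{proposition}
\begin{proof}
For $g\in E$ set $a_i:=B(v,ge_i)$. The isotropic vectors $u=g(e_2a_1-e_1a_2)$ and
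$u'=g(e_{-2}a_3-e_3a_{-2})$ are orthogonal to $v$ and good by Lemma \ref{good}. Further
$B(u,u')=a_1^*a_3$. It suffices to show that the ideal $A$ generated by these products, for all
$g\in E$, is $R$.

Let $y=ge_1$. Replacing $g$ by the elements of $gE_1$ and using Lemma \ref{gen}, we get
$B(y,v)B(v,w)\in A$ for all $w\in V^{ev}$ orthogonal to $y$. The choice $w=v'B(y,v)-vB(y,v')$
gives $B(y,v)^2\in A$. By Lemma \ref{gen} the vectors $y$ span $V^{ev}$, so the elements $B(y,v)$
generate the unit ideal. Hence $A=R$. The last assertion follows from
${}^\sigma T_{e_i}(\eta)=T_{\sigma e_i}(\sigma\eta)$.
\end{proof}

\begin{theorem}\label{scf}
$[\CU_6(\V_0,\I_0),E]\subseteq\EU_6(\V_0,\I_0)$ for every odd form ideal $\I_0$.
\end{theorem}
\begin{proof}
Set $N:=\EU_6(\V_0,\I_0)$. Let $w$ be good, and let $(u,0)\equiv(u',0)$ be elements of $\K^w$.
Then $T_w(u)\equiv T_w(u')\bmod N$, and $T_u(w)\equiv T_{u'}(w)\bmod N$ by Lemma \ref{esd}(iii).
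We apply this as follows. For $\sigma\in\U_6(\V_0,\I_0)$ set
\[v:=\sigma^{-1}f_1,\qquad u:=e_2\sigma_{11}-e_1\sigma_{12},\qquad
y:=f_1\sigma_{11}^*+f_2\sigma_{12}^*.\]
Then $v$ is good by Proposition \ref{normal}, and $u$ is good by Lemma \ref{good} and orthogonal
to $v$ and $y$. Further $(\sigma^{-1}e_2,0)\equiv(e_2,0)\equiv(u,0)$ and
$(v,0)\equiv(f_1,0)\equiv(y,0)$. Using \eqref{F} for the two commutators, we get in $E/N$
\begin{align*}
\sigma^{-1}T_{f_1}(e_2)\sigma=T_v(\sigma^{-1}e_2)\equiv T_v(u)\equiv T_y(u)
&=[T_{f_3}(u),T_y(e_3)]\\
&\equiv[T_{f_3}(e_2),T_{f_1}(e_3)]=T_{f_1}(e_2).
\end{align*}
So $T_{f_1}(e_2)$ lies in the normal subgroups $[E,E]$ and
$\{g\in E\mid[\U_6(\V_0,\I_0),g]\subseteq N\}$ of $E$. By Lemma \ref{level} both have level
$(R,\K_0)$ and hence equal $E$.

Now let $\sigma\in\CU_6(\V_0,\I_0)$ and $g\in E$. Then $[\sigma,g]$ lies in
$E\cap\U_6(\V_0,\I_0)$, so its image in $E/N$ is central. Since
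$[\sigma,gh]=[\sigma,g]\,{}^g[\sigma,h]$, the map $g\mapsto[\sigma,g]N$ is a homomorphism from
$E$ to the center of $E/N$. It is trivial because $E=[E,E]$.
\end{proof}

\section{Sandwich classification of E-normal subgroups}
In the next two lemmas and in Theorem \ref{scalar}, $H$ is an E-normal subgroup of $\U_6(\V_0)$
of level $\I_0=(I,\M_0)$. Note that $H$ is normal in the group $EH$.

\begin{lemma}\label{par}
Let $p,p'\in EH$ be congruent modulo $H$, and suppose that both fix $e_m$. Let $\xi\in\K^{e_m}$
and $\zeta:=p\xi\minus p'\xi$. Then $\zeta_l\in I$ for all $l\neq m$. If also $\zeta_m\in I$,
then $\zeta\in\M$.
\end{lemma}
\begin{proof}
Since $T_{e_m}(\xi)\in E$, its conjugates $T_{e_m}(p\xi)$ and $T_{e_m}(p'\xi)$ are congruent
modulo $H$. So $T_{e_m}(\zeta)\in H$, and Lemma \ref{level} applies.
\end{proof}

\begin{lemma}\label{row}
Let $J$ be an ideal that contains $\sigma_{ij}$ for all $\sigma\in H$ and $j\neq\pm i$. Then for
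all $\sigma\in H$ and all $i$ we have $\sigma_{i,-i}\in J$, and $\sigma_{ii}$ is invertible
modulo $J$.
\end{lemma}
\begin{proof}
Let $j\neq\pm i$ and $g\in E_{-i}$. As $g$ fixes $f_i$, we have
$(\sigma ge_j)_i=(g^{-1}\sigma g)_{ij}\in J$. By Lemma \ref{gen} it follows that
$(\sigma w)_i\in J$ for all $w\in V^{ev}$ with $w_i=0$. Take $w=e_{-i}$ and
$w=\sigma^{-1}e_i-e_i(\sigma^{-1})_{ii}$.
\end{proof}

\begin{theorem}\label{scalar}
For every $\sigma\in H$ there is a $c\in R$ such that $\sigma\xi\equiv\xi\hp c$ for all
$\xi\in\K$.
\end{theorem}
\begin{proof}
For $\sigma\in H$ and an admissible triple $(i,j,k)$ set
\[v:=\sigma^{-1}f_i,\qquad u:=e_j\sigma_{ii}-e_i\sigma_{ij},\qquad z:=\sigma u.\]
These vectors are isotropic, and $B(v,u)=z_i=0$. Hence we can define
\[\tau:=T_v(u)\qquad\text{and}\qquad\rho:={}^\sigma\tau=T_{f_i}(z).\]
Then $\rho\in E$, $\tau\in EH$ and $\tau\equiv\rho\bmod H$. The vectors $w=e_j,e_k,f_k$ are
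orthogonal to $u$ and $f_i$, so they satisfy
\begin{equation}\label{act}
\tau w=w+u(\sigma w)_i,\qquad\rho w=w+f_i\lambda^{-1}B(z,w).
\end{equation}

\medskip\noindent{\bf Step 1.} We show that
\begin{equation}\label{rel}
\sigma_{kj}\sigma_{ii}-\sigma_{ki}\sigma_{ij}\in I\qquad\text{and}\qquad\sigma_{ij}^2\in I.
\end{equation}
Conjugating $T_{f_k}(e_j)$ by $\tau$ and by $\rho$, we get the elements
\[p:=T_{\tau f_k}(\tau e_j)\qquad\text{and}\qquad p':=T_{\rho f_k}(\rho e_j)\]
of $EH$, which are congruent modulo $H$. By \eqref{act},
\begin{align*}
\tau f_k&\in f_k+e_iR+e_jR,&\tau e_j&\in-e_i\sigma_{ij}^2+e_jR,\\
\rho f_k&=f_k-f_iz_k^*,&\rho e_j&\in e_j+f_iR.
\end{align*}
Hence $p$ fixes $e_i,e_j,f_k$, and $p'$ fixes $f_i,e_j,f_k$.

The coefficient of $e_j$ in $p'e_i$ is $B(\rho f_k,e_i)=-z_k$, while $pe_i=e_i$. Lemma \ref{par}
with $m=-k$ and $\xi=(e_i,0)$ gives $z_k\in I$, which is the first relation.

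The coefficient of $f_k$ in $pf_i$ is $\lambda^{-1}B(\tau e_j,f_i)=(\sigma_{ij}^2)^*$, while
$p'f_i=f_i$. Lemma \ref{par} with $m=j$ and $\xi=(f_i,0)$ gives the second relation.

\medskip\noindent{\bf Step 2.} We show that the diagonal entries of $\sigma$ are invertible
modulo $I$ and that all $\sigma_{lm}$ with $l\neq m$ lie in $I$.

The relations \eqref{rel} hold for all $\sigma\in H$ and all admissible triples. So Lemma
\ref{row} applies with $J=\sqrt I$. Hence the diagonal entries are invertible modulo $\sqrt I$,
and thus modulo $I$. Now work in $R/I$. By \eqref{rel}, $\sigma_{kj}$ is a multiple of
$\sigma_{ki}\sigma_{ij}$. Permuting the indices, we see that $\sigma_{ki}$ and $\sigma_{ij}$ are
multiples of $\sigma_{kj}$. So $\sigma_{kj}$ is a multiple of $\sigma_{kj}^2=0$. Lemma \ref{row}
with $J=I$ covers the entries $\sigma_{l,-l}$.

\medskip\noindent{\bf Step 3.} We show that $(v,0)\equiv(f_id,0)$ for some $d\in R$.

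By \eqref{act} and Step 2, $\tau e_k=e_k+ur$ and $\rho e_k=e_k+f_ir'$ with $r,r'\in I$. The
elements
\[q:=T_{f_k}(-ur)\,\tau\qquad\text{and}\qquad q':=T_{f_k}(-f_ir')\,\rho\]
fix $e_k$. Their left factors lie in $\EU_6(\V_0,\I_0)\subseteq H\cap\U_6(\V_0,\I_0)$. Hence
$q\equiv q'\bmod H$, and for $\xi:=(f_j,0)$ we have
$\zeta:=q\xi\minus q'\xi\equiv\tau\xi\minus\rho\xi$. Since $B(v,f_j)=(\sigma f_j)_i\in I$ and
$B(f_i,f_j)=0$, formula \eqref{F} gives
\[\tau\xi\minus\xi\equiv(-v\sigma_{ii}^*,0)\qquad\text{and}\qquad
\rho\xi\minus\xi=(-f_iz_j^*,0).\]
Thus $\zeta\equiv(-v\sigma_{ii}^*,0)\minus(-f_iz_j^*,0)$. Step 2, applied to $\sigma^{-1}$, gives
$v_k\in I$. So $\zeta_k\in I$, and $\zeta\in\M$ by Lemma \ref{par}. This means that
$(v\sigma_{ii}^*,0)\equiv(f_iz_j^*,0)$. Now apply $\hp t$, where $t$ is an inverse of
$\sigma_{ii}^*$ modulo $I$.

\medskip\noindent{\bf Step 4.} Fix $\sigma\in H$ and let $g\in E$. Apply Step 3 to
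$g^{-1}\sigma^{-1}g$ with $i=-1$ and $i=1$, and use that $g$ stabilizes $\M$. We get
$c_g,c'_g\in R$ such that
\[(\sigma ge_1,0)\equiv(ge_1c_g,0)\qquad\text{and}\qquad
(\sigma ge_{-1},0)\equiv(ge_{-1}c'_g,0).\]
Congruent elements of $\K$ have the same pairings with $V^{ev}$ modulo $I$. So $c_g$ is
determined modulo $I$ by $ge_1$, and $c'_g$ by $ge_{-1}$. For the same reason
\[1=B(\sigma ge_1,\sigma ge_{-1})\equiv c_g^*c'_g\bmod I,\]
so $c_g$ and $c'_g$ determine each other modulo $I$. Every elementary transvection $h$ fixes
$e_1$ or $e_{-1}$, and hence $c_{gh}\equiv c_g\bmod I$. Therefore all $c_g$ are congruent modulo
$I$ to a single $c\in R$. The endomorphisms $\xi\mapsto\sigma\xi$ and $\xi\mapsto\xi\hp c$ of
$\K$ now agree modulo $\M$ on all elements $(ge_1a,0)$. These generate $\K$ by Lemma \ref{gen}.
\end{proof}

Theorems \ref{scf} and \ref{scalar} yield the two directions of \eqref{main}.

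\begin{SCT}[Preusser \cite{preusser}]
A subgroup $H$ of $\U_6(\V_0)$ is E-normal iff there is an odd form ideal $\I_0$ such that
\begin{equation}\label{sandwich}
\EU_6(\V_0,\I_0)\subseteq H\subseteq\CU_6(\V_0,\I_0).
\end{equation}
In this case $\I_0$ is the level of $H$, and hence unique.
\end{SCT}
\begin{proof}
Let $H$ be E-normal of level $\I_0$. The first inclusion is part of Lemma \ref{level}. By
Theorem \ref{scalar}, every $\sigma\in H$ maps $\M$ into $\M$, and so does $\sigma^{-1}$. Hence
$\sigma\in\NU_6(\V_0,\I_0)$. On $\K/\M$ the element $\sigma$ acts as $\hp c$, which commutes with
the action of $E$. So $[\sigma,E]\subseteq\U_6(\V_0,\I_0)$, and $\sigma\in\CU_6(\V_0,\I_0)$.

Conversely, let $\I_0$ be any odd form ideal satisfying \eqref{sandwich}. By Theorem \ref{scf},
$[H,E]\subseteq\EU_6(\V_0,\I_0)\subseteq H$. So $H$ is E-normal, and its level contains $\I_0$.
For the opposite inclusion let $T_{e_1}(\eta)\in H$, where $\eta=(v,x)$ lies in $\K_0$ or has the
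form $(e_3a,0)$. We have to show that $\eta\in\M$. By \eqref{F},
\[[T_{e_1}(\eta),T_{e_2}(e_{-1})]=T_{e_2}(\eta')\qquad\text{where }
\eta'=(e_1\lambda^{-1}x,0)\minus\eta\hp(-1).\]
This commutator lies in $\U_6(\V_0,\I_0)$. Applying it to $(e_{-2},0)$ and using \eqref{F} once
more, we get $(e_2x',0)\minus\eta'\hp(-1)\in\M$ for some $x'\in R$. This element has the
coordinates $x'$ and $\lambda^{-1}x$ at the positions $2$ and $1$. Hence $x',x\in I$, so
$\eta'\in\M$ and $\eta\in\M$.
\end{proof}

\end{document}
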